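\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Nonrepetitive colorings and Bohr sets]{Nonrepetitive colorings of arithmetic progressions with differences outside a Bohr set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $K$ of positive integers, let $\pi(K)$ be the least number of colors in a coloring of $\Z$ in which no arithmetic progression with difference in $K$ contains two identical adjacent blocks. In 2011 Grytczuk, Kozik and Witkowski conjectured that $\pi(K)$ is finite whenever $K$ is lacunary. We prove this conjecture. For ratio $1+\delta$ we get $\pi(K)=O(\delta^{-1}\log\delta^{-1})$, which is optimal up to the logarithm. More generally, $\pi(K)$ is finite for every set $K$ disjoint from some Bohr set. It follows that if the distance graph of $K$ has finite chromatic number, then $\pi(K)$ becomes finite after deleting a set of density zero from $K$. All these results come from a single finite coloring of the real line, in which a block of size $h$ can be immediately repeated along a progression only if the difference lies within $1/(4h)$ of an integer.
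\end{abstract}

\keywords{nonrepetitive sequence, arithmetic progression, lacunary set, Bohr set, distance graph.}
\maketitle

\section{Introduction}

Let $f$ be a coloring of $\Z$ or of $\R$. A triple $(x,d,h)$, where $h$ is a positive integer, is a \emph{repetition} of $f$ with \emph{difference} $d$ and \emph{size} $h$ if
\[
f(x+jd)=f(x+(j+h)d)\qquad\text{for } j=0,1,\ldots,h-1.
\]
Given a set $K$ of positive integers, we call a coloring of $\Z$ \emph{$K$-nonrepetitive} if it has no repetition with difference in $K$, and we write $\pi(K)$ for the least number of colors in such a coloring. Forbidding only the repetitions of size one gives the chromatic number $\chi(K)$ of the distance graph of $K$. Thus $\chi(K)\le\pi(K)$.

The classical theorem of Thue \cite{Thue} says that $\pi(\{1\})=3$. The sets $\{1,\ldots,k\}$ were studied in \cite{CurrieSimpson}, \cite{Grytczuk}, \cite{Kranjc}, \cite{Luzar}, and Grytczuk, Kozik and Witkowski \cite{GKW} obtained the bound $\pi(K)\le 2k+10\sqrt{k}$ for every set with $k$ elements. For infinite sets the basic result is due to Carpi \cite{Carpi}: $\pi(K)$ is finite if $K$ contains no multiple of some fixed prime. The case of odd differences was developed further by Kao, Rampersad, Shallit and Silva \cite{Kao}. These constructions depend on a congruence obstruction. They say nothing about the factorials or the Fibonacci numbers, which contain multiples of every integer.

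A set $K=\{k_1<k_2<\ldots\}$ is \emph{lacunary} with ratio $1+\delta>1$ if $k_{i+1}\ge(1+\delta)k_i$ for all $i$. Answering a question of Erd\H{o}s, Katznelson \cite{Katznelson} showed that such sets have finite $\chi(K)$ (see also \cite{RTV}). Peres and Schlag \cite{PeresSchlag} proved that $\chi(K)=O(\delta^{-1}\log\delta^{-1})$ as $\delta\to0$. The nonrepetitive version of the problem was posed in \cite{GKW}.

\begin{conjecture}[Grytczuk, Kozik, Witkowski]\label{conj:lac}
If $K$ is lacunary, then $\pi(K)<\infty$.
\end{conjecture}

The same paper raises the possibility that $\chi(K)<\infty$ always implies $\pi(K)<\infty$.

In this paper we prove Conjecture~\ref{conj:lac}, with a bound of the same order as the bound of Peres and Schlag for proper colorings. In fact, sparseness of $K$ is not needed. Let $\|t\|$ denote the distance from $t$ to the nearest integer. A \emph{Bohr set} is a set of the form
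\[
B(\alpha_1,\ldots,\alpha_m;\varepsilon)=\{d\in\Z:\ \|\alpha_id\|<\varepsilon\text{ for } i=1,\ldots,m\},
\]
where $\alpha_i\in\R$ and $\varepsilon>0$. If $K$ is disjoint from this set, then $\chi(K)\le\lceil1/\varepsilon\rceil^m$; this is the standard way of coloring distance graphs \cite{Katznelson}. We show that the same hypothesis gives
\[
\pi(K)\le\left(C\lceil1/\varepsilon\rceil\right)^m
\]
with an absolute constant $C$. We deduce that the implication suggested in \cite{GKW} holds for every $K$ up to a set of density zero. The closest earlier result for such sets is a theorem of Alweiss \cite{Alweiss}, who avoids long monochromatic progressions with two colors.

The probabilistic method of \cite{GKW} also works when the colors are taken from lists. No such method can succeed here, since for infinite $K$ the distance graph has infinite choice number by \cite{Alon}. Instead we build one coloring of $\R$ which serves all sets $K$ at once. It uses two known ideas. One is Carpi's coloring of an integer by its last nonzero digits in a prime base. The other is the local decoding of the Hadamard code, where one summand of a long sum is recovered by subtracting two suitable evaluations.

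\section{The coloring}

We first describe the plan. It is easy to ensure that in every repetition $(x,d,h)$ the number $hd$ is close to an integer. Then $d$ is close to a fraction, and the essential case is that of a prime denominator $\ell$. In this case the progression, taken modulo $1$, visits every arc of length about $1/\ell$. So we would like to reserve one such arc for each prime $\ell$, and to use there a coloring designed for $\ell$. But the series $\sum1/\ell$ diverges, so the arcs would overlap without bound. We therefore split the primes into groups, and let all primes of a group share the same arcs.

For $g\ge1$ let $P_g$ be the set of primes in $[g^2,(g+1)^2)$, and let $M_g$ be their product (equal to $1$ if $P_g$ is empty). Since $|P_g|\le2g$, we have
\begin{equation}\label{eq:M}
M_g\le(g+1)^{4g}.
\end{equation}
Put $R=2^{65}$. We make no attempt to optimize constants. The following lemma is a version of Carpi's construction for a whole group of primes, with a number of colors that does not depend on the group.

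\begin{lemma}\label{lem:F}
For every $g\ge1$ there is a coloring $F_g:\Z\to\{0,\ldots,R-1\}$ with no repetition $(y,p,H)$ such that some prime $\ell\in P_g$ divides $H$ and does not divide $p$.
\end{lemma}

\begin{proof}
For a prime $r$ and an integer $y\ne0$, write $y=r^vy'$ with $r\nmid y'$, and let $u_r(y)$ be the residue of $y'$ modulo $r^2$. Put $u_r(0)=0$ and $U(y)=(u_r(y))_{r\in P_g}$.

Consider integers $y,p$ and $H\ge1$, and a prime $\ell\in P_g$ with $\ell\mid H$ and $\ell\nmid p$. Let $\ell^i$ be the largest power of $\ell$ dividing $H$. Choose $0\le j_0<\ell^{i-1}$ so that $\ell^{i-1}$ divides $y+j_0p$, and put
\[
a=y+j_0p,\qquad a'=a+Hp,\qquad e=\ell^{i-1}p.
\]
For $0\le k<\ell$ we have $j_0+k\ell^{i-1}<H$. So if $(y,p,H)$ is a repetition of a coloring, then $a+ke$ and $a'+ke$ have the same color for all these $k$.

The numbers $(a+ke)/\ell^{i-1}$, for $0\le k<\ell$, run through all residues modulo $\ell$. Discard the one value of $k$ which gives residue $0$. The number $(a'-a)/\ell^{i-1}$ is divisible by $\ell$ but not by $\ell^2$. Hence, as $k$ runs through the remaining values,
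\begin{equation}\label{eq:distinct}
\text{the $2(\ell-1)$ residues $u_\ell(a+ke)$, $u_\ell(a'+ke)$ are all different.}
\end{equation}
In particular $(y,p,H)$ is not a repetition of $U$. For $g=1$ the map $U$ has at most $36$ values, and we take it as $F_1$.

Now let $g\ge2$ and $L=g^2$, so that $L\le r$ for all $r\in P_g$. We will take $F_g=\varphi\circ U$, where $\varphi$ assigns to each value of $U$ an independent, uniformly random element of $\{0,\ldots,R-1\}$. By a \emph{pattern} we mean a pair of sequences
\[
\bigl(U(a+ke)\bigr)_{0\le k<L},\qquad\bigl(U(a'+ke)\bigr)_{0\le k<L},
\]
where now $a,a'$ and $e\ne0$ are arbitrary integers.

To count the patterns, fix $r\in P_g$ and consider the sequence $(u_r(a+ke))_{0\le k<L}$. Since $u_r(ry)=u_r(y)$, we may assume that $r$ does not divide both $a$ and $e$. Then $r\mid a+ke$ for at most one $k<L$. The residues of $a$ and $e$ modulo $r^2$ determine this exceptional index, if it exists, and all the other terms. The exceptional term has at most $r^2$ possible values. Thus there are at most $r^6$ such sequences. By \eqref{eq:M} and $g+1\le2^g$, the number of patterns is at most
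\[
M_g^{12}\le2^{48g^2}.
\]

Call a pattern \emph{rich} if there are $L-1$ indices $k$ whose $2(L-1)$ entries are all different. The two sequences of a rich pattern have the same image under $\varphi$ with probability at most $R^{-(L-1)}=2^{-65(g^2-1)}$. Since $65(g^2-1)>48g^2$ for $g\ge2$, some $\varphi$ distinguishes the two sequences of every rich pattern. By \eqref{eq:distinct}, each triple $(y,p,H)$ as above gives a rich pattern, so it is not a repetition of $\varphi\circ U$.
\end{proof}

Let $\{t\}$ be the fractional part of $t$, and put $[t]_N=\lfloor N\{t\}\rfloor$. We will use two simple facts. First,
\begin{equation}\label{eq:cell}
[t]_N=[t']_N\quad\text{implies}\quad\|t-t'\|\le|\{t\}-\{t'\}|<1/N.
\end{equation}
Second, if $t\notin\Z$ and $b\ge0$ is the least integer with $2^b\|t\|\ge1/4$, then
\begin{equation}\label{eq:double}
1/4\le\|2^bt\|=2^b\|t\|\le1/2.
\end{equation}

We now define a countable family of functions $\R\to\{0,\ldots,R-1\}$, called \emph{tests}, each with a positive \emph{width}. For $g\ge1$ and $\sigma\in\{0,1/2\}$, define integers $y=y_{g,\sigma}(x)$ and $a=a_{g,\sigma}(x)$ by
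\[
\lfloor M_gx+\sigma\rfloor=M_gy+a,\qquad0\le a<M_g.
\]
There are three kinds of tests.
\begin{itemize}
\item For each integer $s\ge1$, the test $D_s(x)=[2^sx]_4$, of width $64s^{-3/2}+2^{1-s}$.
\item For each $g,\sigma$ and each integer $b\ge0$ with $2^b\le(g+1)^2$, the test $Q_{g,\sigma,b}(x)=[2^bay/M_g]_8$, of width $3/g^2$.
\item For each $g,\sigma$, the test $T_{g,\sigma}(x)=F_g(y)$, of width $3/g^2$.
\end{itemize}
There are $O(\log(g+1))$ tests with a given $g$, so the sum of all widths is finite. Hence, for some integer $W$, we can assign to the tests $f$ pairwise disjoint half-open intervals $J_f\subseteq[0,W)$ so that the length of $J_f$ is the width of $f$. For $i=0,\ldots,W-1$ put
\[
c_i(x)=\begin{cases}f(x)&\text{if } i+\{x\}\in J_f\text{ for some test } f,\\ 0&\text{otherwise.}\end{cases}
\]
Our coloring of $\R$ is
\[
c(x)=\bigl([x]_4,\,c_0(x),\ldots,c_{W-1}(x)\bigr).
\]
It uses at most $C=4R^W$ colors. The letter $C$ denotes this absolute constant from now on.

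\begin{theorem}\label{thm:main}
Every repetition $(x,d,h)$ of the coloring $c$ satisfies
\[
h\|d\|=\|hd\|<1/4.
\]
\end{theorem}

\begin{proof}
Write $hd=n+\rho$, where $n\in\Z$ and $|\rho|=\|hd\|$. The first coordinate of $c$ gives $|\rho|<1/4$. If $h$ divides $n$, then $\|d\|=|\rho|/h$ and we are done.

Suppose for a contradiction that $n/h=p/q$ in lowest terms, with $q\ge2$. Then $q\mid h$. Let $\ell$ be a prime factor of $q$. Keeping every $(q/\ell)$th term of the progression, we see that $(x,dq/\ell,h\ell/q)$ is also a repetition, with the same $n$ and $\rho$. So we may assume that $q=\ell$. Then
\[
h=\ell H,\qquad n=pH,\qquad\ell\nmid p
\]
for some positive integer $H$, and the terms of the progression are
\[
x_j=x+jd=x+\frac{jp}{\ell}+\frac{j\rho}{h},\qquad0\le j<2h.
\]
Let $g$ be such that $\ell\in P_g$, and put $M=M_g$. Note that $g^2\le\ell\le M$.

For an integer $k$, we say that a test $f$ is \emph{passed at $k$} if $f(x_j)=f(x_{j+h})$ for all $0\le j<h$ with $jp\equiv k\pmod\ell$. For every $k$ there are exactly $H$ such indices $j$.

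\begin{claim}\label{cl:pass}
Let $\nu\in\{1,2\}$. A test of width at least $\nu/\ell+4|\rho|$ is passed at some $\nu$ consecutive integers.
\end{claim}

\begin{proof}
Let $f$ be such a test. The points $t$ with $[t-2|\rho|,t+2|\rho|]\subseteq J_f$ form a half-open interval of length at least $\nu/\ell$. It contains the points $x+k/\ell$ for some $\nu$ consecutive integers $k$. Fix one of these integers, and let $0\le j<h$ satisfy $jp\equiv k\pmod\ell$. The point $t=x+k/\ell+j\rho/h$ is congruent to $x_j$ modulo $1$, and both $t$ and $t+\rho$ lie in $J_f$.

The difference $\{x_{j+h}\}-\{x_j\}$ is congruent to $\rho$ modulo $1$. By \eqref{eq:cell} its absolute value is less than $1/4$, so it equals $\rho$. Hence, for $i=\lfloor t\rfloor$, we have $t=i+\{x_j\}$ and $t+\rho=i+\{x_{j+h}\}$. Therefore
\[
f(x_j)=c_i(x_j)=c_i(x_{j+h})=f(x_{j+h}).\qedhere
\]
\end{proof}

The tests $D_s$ now show that the error $\rho$ is extremely small.

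\begin{claim}\label{cl:rho}
$|\rho|\le1/(8M)$.
\end{claim}

\begin{proof}
Assume that $\rho\ne0$, and let $s$ be the least integer with $2^s|\rho|\ge1/4$. Then $s\ge1$ and $|\rho|<2^{-s-1}$. By \eqref{eq:double} we have $\|2^shd\|\ge1/4$, so by \eqref{eq:cell} the test $D_s$ is not passed at any $k$. Claim~\ref{cl:pass} gives
\[
64s^{-3/2}+2^{1-s}<\frac1\ell+4|\rho|<\frac1{g^2}+2^{1-s},
\]
and hence $s>16g^{4/3}$. On the other hand, for $t=g^{1/3}\ge1$ we have $g+1\le(t+1)^3\le2^{3t}$. So \eqref{eq:M} gives $\log_2M\le12g^{4/3}<s-2$. Thus $|\rho|<2^{-s-1}<1/(8M)$.
\end{proof}

Choose $\sigma\in\{0,1/2\}$ with $\|Mx+\sigma\|\ge1/4$, and put $z=\lfloor Mx+\sigma\rfloor$. For $0\le j<2h$ we have
\[
Mx_j+\sigma=(Mx+\sigma)+jp\frac M\ell+\frac{jM\rho}{h}.
\]
The middle term is an integer. By Claim~\ref{cl:rho}, the last term has absolute value less than $1/4$. Rounding therefore removes the error completely:
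\[
\lfloor Mx_j+\sigma\rfloor=z+jp\frac M\ell.
\]
Write $y_j=y_{g,\sigma}(x_j)$ and $a_j=a_{g,\sigma}(x_j)$. As long as the indices stay below $2h$, we get
\begin{equation}\label{eq:shift}
a_{j+\ell}=a_j,\qquad y_{j+\ell}=y_j+p.
\end{equation}
In particular $a_{j+h}=a_j$ and $y_{j+h}=y_j+n$ for $0\le j<h$. Moreover,
\begin{equation}\label{eq:a}
\frac{a_j}{M}\equiv\frac zM+\frac k\ell\pmod1\qquad\text{if } jp\equiv k\pmod\ell.
\end{equation}
Finally, Claim~\ref{cl:rho} gives $2/\ell+4|\rho|\le3/\ell\le3/g^2$. So, by Claim~\ref{cl:pass}, each of the tests $Q_{g,\sigma,b}$ and $T_{g,\sigma}$ is passed at some two consecutive integers.

\begin{claim}\label{cl:div}
$\ell$ divides $n$.
\end{claim}

\begin{proof}
Otherwise $\|n/\ell\|\ge1/\ell$. By \eqref{eq:double} there is an integer $b\ge0$ with $\|2^bn/\ell\|\ge1/4$ and $2^b\le\ell/2<(g+1)^2$. For $0\le j<h$ we have
\[
\frac{2^ba_{j+h}y_{j+h}}{M}-\frac{2^ba_jy_j}{M}=2^bn\,\frac{a_j}{M}.
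\]
The test $Q_{g,\sigma,b}$ is passed at some $k$ and $k+1$. By \eqref{eq:cell} and \eqref{eq:a} this gives
\[
\left\|2^bn\left(\frac zM+\frac k\ell\right)\right\|<\frac18
\qquad\text{and}\qquad
\left\|2^bn\left(\frac zM+\frac{k+1}\ell\right)\right\|<\frac18.
\]
When we subtract, the term $z/M$, which carries the influence of all other primes of the group, cancels. We obtain $\|2^bn/\ell\|<1/4$, a contradiction.
\end{proof}

Since $n=pH$ and $\ell\nmid p$, Claim~\ref{cl:div} shows that $\ell\mid H$. The test $T_{g,\sigma}$ is passed at some $k$. Let $0\le j_0<\ell$ satisfy $j_0p\equiv k\pmod\ell$. Taking $j=j_0+i\ell$ and using \eqref{eq:shift}, we get
\[
F_g(y_{j_0}+ip)=F_g(y_{j_0}+(i+H)p)\qquad\text{for } i=0,\ldots,H-1.
\]
So $(y_{j_0},p,H)$ is a repetition of $F_g$ with $\ell\mid H$ and $\ell\nmid p$. This contradicts Lemma~\ref{lem:F} and completes the proof.
\end{proof}

\section{Infinite sets of differences}

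For $\varepsilon>0$ put $N=\lceil1/\varepsilon\rceil$ and define a coloring of $\R$ by
\[
c^{\varepsilon}(x)=\bigl(c(x),[x]_N\bigr).
\]
It has at most $CN$ colors. By Theorem~\ref{thm:main} and \eqref{eq:cell},
\begin{equation}\label{eq:eps}
\text{every repetition $(x,d,h)$ of $c^\varepsilon$ satisfies }\ \|d\|\le\|hd\|<\varepsilon.
\end{equation}

\begin{theorem}\label{thm:bohr}
If a set $K$ of positive integers is disjoint from the Bohr set $B(\alpha_1,\ldots,\alpha_m;\varepsilon)$, then
\[
\pi(K)\le\left(C\lceil1/\varepsilon\rceil\right)^m.
\]
\end{theorem}

\begin{proof}
Color $x\in\Z$ by $(c^\varepsilon(\alpha_1x),\ldots,c^\varepsilon(\alpha_mx))$. If $(x,d,h)$ is a repetition of this coloring, then $(\alpha_ix,\alpha_id,h)$ is a repetition of $c^\varepsilon$ for each $i$. By \eqref{eq:eps}, $d$ lies in the Bohr set, so $d\notin K$.
\end{proof}

The bound is sharp apart from the value of $C$. Indeed, let $\varepsilon<1/2$, let $1,\alpha_1,\ldots,\alpha_m$ be linearly independent over the rationals, and let $K$ consist of all positive integers outside the Bohr set. Put $N'=\lceil1/\varepsilon\rceil-1$, so that $1/N'>\varepsilon$. By Kronecker's theorem, each point of the grid $\{0,1/N',\ldots,(N'-1)/N'\}^m$ can be approximated arbitrarily well modulo $1$ by a point $(\alpha_1x,\ldots,\alpha_mx)$ with $x\in\Z$. This gives a clique of size $(N')^m$ in the distance graph.

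We can now prove Conjecture~\ref{conj:lac}.

\begin{theorem}\label{thm:lac}
There is an absolute constant $C'$ such that every lacunary set $K$ with ratio $1+\delta$, where $0<\delta<1/4$, satisfies
\[
\pi(K)\le C'\delta^{-1}\log\delta^{-1}.
\]
Moreover, $C$ colors suffice to avoid all repetitions with difference in $K$ and size at least $C'\delta^{-1}\log\delta^{-1}$.
\end{theorem}

\begin{proof}
Peres and Schlag \cite[Theorem 1.1]{PeresSchlag} proved that for such a set there is a real number $\alpha$ with $\|\alpha d\|>\varepsilon$ for all $d\in K$, where $\varepsilon=\gamma\delta/\log\delta^{-1}$ and $\gamma>0$ is an absolute constant. The first assertion follows from Theorem~\ref{thm:bohr} with $m=1$. For the second, color $x$ by $c(\alpha x)$. By Theorem~\ref{thm:main}, a repetition with difference in $K$ has size less than $1/(4\varepsilon)$.
\end{proof}

A lacunary set with ratio $1+\delta$ may contain $1,2,\ldots,\lfloor1/\delta\rfloor$, and then it needs more than $1/\delta$ colors. So the bound on $\pi(K)$ is optimal up to the logarithmic factor.

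Next we consider arbitrary sets with finite chromatic number.

\begin{theorem}\label{thm:density}
If $\chi(K)<\infty$, then there is a set $E\subseteq K$ of density zero with $\pi(K\setminus E)<\infty$.

If the intersection of $K$ with each Bohr set is either empty or of positive upper density, then the following are equivalent: $\pi(K)<\infty$; $\chi(K)<\infty$; $K$ is disjoint from some Bohr set.
\end{theorem}

\begin{proof}
We use a theorem of F\o lner \cite{Folner} (see also \cite{HegyvariRuzsa}): for every $A\subseteq\Z$ of positive upper density there is a Bohr set $B$ such that $B\setminus(A-A)$ has density zero.

In a finite proper coloring of the distance graph, some color class $A$ has positive upper density, and $A-A$ is disjoint from $K$. Let $B$ be given by F\o lner's theorem. Then $E=K\cap B$ has density zero, and $\pi(K\setminus E)<\infty$ by Theorem~\ref{thm:bohr}.

Under the hypothesis of the second part, $E$ must be empty. So $\chi(K)<\infty$ implies that $K$ is disjoint from a Bohr set. This implies $\pi(K)<\infty$ by Theorem~\ref{thm:bohr}, which in turn implies $\chi(K)<\infty$.
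\end{proof}

The second part applies, for example, whenever the characteristic sequence of $K$ is uniformly recurrent. The pair formed by a uniformly recurrent point and a point of a torus rotation is again uniformly recurrent \cite[Chapter 9]{Furstenberg}. Hence the intersection of such a set $K$ with a Bohr set is either empty or has bounded gaps.

\section{A related geometric problem}

Carpi \cite{Carpi} used his theorem to color the lattice $\Z^n$ so that the lattice points of every line form a nonrepetitive sequence. Since our coloring is defined on the real line, it can handle a continuum of directions together with an unbounded set of step lengths. We call a norm on $\R^n$ \emph{polyhedral} if it has the form $|v|=\max_{1\le i\le t}|\lambda_i(v)|$ with linear functionals $\lambda_1,\ldots,\lambda_t$.

\begin{theorem}\label{thm:geo}
Fix a polyhedral norm on $\R^n$. Let $K$ be a set of positive real numbers such that $\inf_{d\in K}\|\alpha d\|>0$ for some real $\alpha$. Then $\R^n$ has a finite coloring in which the sequence $(x+jv)_{j\in\Z}$ is nonrepetitive for every point $x$ and every vector $v$ with $|v|\in K$.
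\end{theorem}

\begin{proof}
Let $\varepsilon$ be the above infimum, and color $x$ by $(c^\varepsilon(\alpha\lambda_i(x)))_{1\le i\le t}$. If $|v|\in K$, then $\|\alpha\lambda_i(v)\|\ge\varepsilon$ for some $i$. By \eqref{eq:eps}, the $i$th coordinate of the coloring is already nonrepetitive along the sequence.
\end{proof}

In particular, $K$ may be any lacunary set of integers, or the set of odd positive integers. Some restriction on the norm is necessary. Davies \cite{Davies} proved that every finite coloring of the Euclidean plane has two points of the same color at an odd integer distance.

\section{Open problems}

We have not decided whether $\chi(K)<\infty$ implies $\pi(K)<\infty$ for every set $K$, that is, whether the set $E$ in Theorem~\ref{thm:density} can always be taken empty. By Theorem~\ref{thm:bohr}, a counterexample must meet every Bohr set while having finite chromatic number. The existence of sets with these two properties is the subject of Katznelson's question on recurrence (see \cite{Katznelson}, \cite{GKR}).

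A second problem concerns the number of colors. Theorem~\ref{thm:lac} shows that for lacunary sets an unbounded number of colors is needed only because of short repetitions. For odd differences, two colors suffice to avoid all long repetitions \cite{Kao}. For any set disjoint from a Bohr set, two colors suffice to avoid long monochromatic progressions \cite{Alweiss}. This suggests a common extension.

\begin{conjecture}
If $K$ is disjoint from some Bohr set, then there is a $2$-coloring of $\Z$ in which the repetitions with difference in $K$ have bounded size.
\end{conjecture}

\end{document}
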